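# Tail approximations of exponential integrals of fractional Brownian motion and other nonhomogeneous Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate $P(\int_T e^{m(t)+f(t)}dt>b)$, up to a factor $1+o(1)$ as $b\to\infty$, for Gaussian random fields $f$ that need be neither homogeneous nor differentiable. The mean, the variance and the local anisotropy may vary over $T\subset R^d$, and the variance may be largest on the boundary. In particular, we obtain the tail of $\int_0^1e^{B_H(t)}dt$ for fractional Brownian motion of every Hurst index. Its form changes at $H=1/2$ and, unlike the tail of the supremum, again at $H=1/4$.

The analysis has three steps: 1. reduce the tail to high moments; 2. write the moments as an integral over the position of a peak of universal shape; 3. evaluate that integral by balancing the forces on the peak.

## 1. Introduction

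Let $f$ be a centered continuous Gaussian random field on a compact set $T\subset R^d$ of positive measure, and let $m$ be a continuous function. We study
$$P(I>b),\qquad I=\int_Te^{m(t)+f(t)}\,dt,$$
as $b\to\infty$.

The variable $I$ is the total intensity of a log-Gaussian Cox process, the value of a large lognormal portfolio, and the average on which an Asian option is written. It is also the integrated variance in rough volatility models [1]. In the last two examples the paths are rough and the variance grows with time. The basic case is $\int_0^1e^{B_H(t)}dt$, where $B_H$ is a fractional Brownian motion.

The closest earlier work is that of Liu [14], who found the exact tail for homogeneous, three times differentiable fields. Liu and Xu added a varying mean [15] and described the conditional law [16]. They pose the nondifferentiable case as an open problem in [16]; for Hölder continuous fields they give simulation algorithms [17]. For Brownian motion the law of $I$ is explicit [5, 23] and its tail is known [9]. For $H\ne1/2$ there are bounds on the density and the distribution function [7, 18], and large deviation results for Volterra processes [10]. We know of no exact tail approximation in that case.

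For suprema, the nonhomogeneous theory is classical [20]. For example, $P(\sup_{[0,1]}B_H>x)$ is asymptotic to a constant times $x^{(1/H-2)_+}\bar\Phi(x)$, where $\bar\Phi=1-\Phi$ is the standard normal tail. This paper develops a corresponding theory for integrals. If $u$ is the Cameron–Martin distance from the origin to the event, we show that
$$P\Big(\int_0^1e^{B_H(t)}dt>b\Big)\sim\bar\Phi(u)\times\begin{cases}1,&H>1/2,\\ \sqrt2,&H=1/2,\\ C_H\,(u\log u)^{(1-2H)/(4H)},&1/4\le H<1/2,\\ C_H\,u^{1/(2H)-3/2},&H<1/4,\end{cases}$$
and we identify $C_H$. The last two lines come from a general formula for nonhomogeneous fields in any dimension.

Taylor expansion of $f$ is not available here. We work instead with the random density $e^{m+f}/I$. It forms a narrow peak whose shape minimizes an entropy plus an interaction energy. The shape is rigid, but the position is almost free, so Laplace's method degenerates. We therefore integrate over the position exactly. Integration over a random location also underlies the changes of measure in [16], and Laplace's method for a fixed manifold of maxima is treated in [4]. Our problem changes with $b$, and its translation invariance is only approximate.

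Section 2 gives the conditions and the results we quote. Section 3 states the main theorems and the three steps of their proof. Sections 4–6 prove these steps, and the Appendix contains the lemmas.

## 2. Some useful existing results

### 2.1. Preliminaries and technical conditions

Put
$$v(t)=\operatorname{Var}f(t),\quad\sigma^2=\max_Tv>0,\quad M=\{v=\sigma^2\},\quad\gamma(s,t)=\tfrac12E(f(s)-f(t))^2 .$$
The letters $c,C$ denote positive constants that may change from line to line. For some $0<\alpha\le2$, consider the following conditions.

- **(C1)** For $t\in T$ and $0<r<c$, the set $T\cap B(t,r)$ contains a ball of radius $cr$.
- **(C2)** $c|s-t|^\alpha\le\gamma(s,t)\le C|s-t|^\alpha$ on $T\times T$.
- **(C3)** For each $t_0\in M$, $\gamma(s,t)\sim|A(t_0)(s-t)|^\alpha$ as $s,t\to t_0$. Here $A$ is a bounded continuous function on $R^d$ with positive definite matrix values.
- **(C4)** For each $t_0\in M$, $\sigma^2-v(t)=o(|t-t_0|^\alpha)$ as $t\to t_0$.

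The set $M$ is otherwise arbitrary. For explicit formulas we use a differentiated form of (C3).

- **(C5)** $M=\{t_0\}$. Near $t_0$, $v$ is $C^2$, $m$ is $C^1$, and $\gamma$ is $C^1$ off the diagonal. For some $c_0>0$ and $w\in R^d$, as $s,t\to t_0$,
$$\nabla_s\gamma=\alpha c_0|s-t|^{\alpha-2}(s-t)+o(|s-t|^{\alpha-1}),\qquad(\nabla_s+\nabla_t)\gamma=(w+o(1))|s-t|^\alpha .$$

The letters $\mu,\nu$ denote probability densities. We write $\nu(\varphi)=\int\varphi\nu$, $S(\nu)=\int\nu\log\nu$ and $D(\nu|\mu)=\int\nu\log(\nu/\mu)$. For a kernel $W$, put $W\nu(x)=\int W(x,y)\nu(y)dy$ and $W[\nu]=\nu(W\nu)$. We often use the Gibbs formula $\log\int e^\varphi=\sup_\nu\{\nu(\varphi)-S(\nu)\}$.

**The threshold.** Let $\|\cdot\|$ be the Cameron–Martin norm of $f$, and define
$$u=u(b)=\inf\Big\{\|h\|:\int_Te^{m+h}\ge b\Big\}.$$
For $\theta>0$ and $\nu$ on $T$, let $\mathcal G_\theta(\nu)=\frac\theta2\operatorname{Var}\nu(f)+\nu(m)-S(\nu)$. The Gibbs formula gives
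$$g(\theta):=\sup_\nu\mathcal G_\theta(\nu)=\sup_h\Big\{\log\int_Te^{m+h}-\frac{\|h\|^2}{2\theta}\Big\},\qquad\mathcal R(\theta):=e^{-\theta g(\theta)}EI^\theta\ge1.\tag{2.1}$$

**The center of a density.** Let $\ell=\theta^{-1/\alpha}$, $\psi(x)=(\tanh x_1,\dots,\tanh x_d)$ and $\psi_a(t)=\psi((t-a)/\ell)$. Every $\nu$ has a unique *center* $a$, defined by $\nu(\psi_a)=0$. Set
$$g(\theta,a)=\sup\big\{\mathcal G_\theta(\nu)-\tfrac12|\nu(\psi_a)|^2:\ |\nu(\psi_a)|_\infty\le\tfrac12\big\}.\tag{2.2}$$
Then $g(\theta)=\max_ag(\theta,a)$, and $g(\theta,a)=-\infty$ outside a fixed bounded set when $\theta\ge1$.

**The limiting shape.** Let $W(x,y)=|x-y|^\alpha$ on $R^d$. By Lemma 2, the functional $F(\nu)=S(\nu)+\frac12W[\nu]$ has a unique even minimizer $\rho$. Put $\mathcal F=F(\rho)$ and $J=\int(\partial_1\rho)^2/\rho$. Let $\Gamma$ be the operator on $L^2(\rho)$ with kernel
$$\Gamma(x,y)=W\rho(x)+W\rho(y)-W(x,y)-W[\rho].$$
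This is the covariance of a fractional Brownian field minus its $\rho$-average, so $\Gamma$ is nonnegative and of trace class. By Lemma 2, $\Gamma\le1$. Let $\det'(1-\Gamma)$ be the product of $1-\lambda$ over its eigenvalues $\lambda\neq1$, and define
$$\mathcal K_{\alpha,d}=(J/2\pi)^{d/2}\,{\det}'(1-\Gamma)^{-1/2}\in(0,\infty).$$

### 2.2. Some related existing results

**Proposition 1** (Ehrhard [8]). *If $\Lambda$ is convex and continuous on $C(T)$, then $x\mapsto\Phi^{-1}(P(\Lambda(f)\le x))$ is concave.*

**Proposition 2** ([22, 2]). *If $\Lambda$ is Lipschitz on $C(T)$, then*
$$\log Ee^{\Lambda(f)}\le E\sup_h\{\Lambda(f+h)-\tfrac12\|h\|^2\}.$$

This is the dual form of Talagrand's transport inequality. It passes from finite dimensions to $C(T)$ through the series expansion of $f$.

**Proposition 3** ([3]). *For $\varphi\ge0$, $\big(\int\varphi|\nu-\mu|\big)^2\le2\big(1+\log\mu(e^{\varphi^2})\big)D(\nu|\mu)$.*

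## 3. Main results

**Theorem 1.** *Assume (C1)–(C4) and put $\theta=u/\sigma$. As $b\to\infty$,*
$$P(I>b)=(1+o(1))\,\mathcal K_{\alpha,d}\,\theta^{d/2+d/\alpha}\,\bar\Phi(u)\int_{R^d}\det A(a)\,e^{-\theta[g(\theta)-g(\theta,a)]}\,da .$$

The next theorem evaluates the integral when the variance has a single maximum. It also covers variances that fall too steeply for (C4). Conditions (C1)–(C4) are not assumed in it.

**Theorem 2.** *In each of the following cases, $P(I>b)=(1+o(1))\,r(u/\sigma)\,\bar\Phi(u)$.*

*(i) Interior maximum. Assume (C5) with $\alpha<2$, with $t_0$ interior to $T$, and with $\Sigma=-\nabla^2v(t_0)$ positive definite. Then*
$$r(\theta)=\mathcal K_{\alpha,d}\,c_0^{d/\alpha}(4\pi)^{d/2}(\det\Sigma)^{-1/2}\,\theta^{d/\alpha-d/2}.$$

*(ii) Endpoint maximum. Assume (C5) with $\alpha<1$, $T=[0,1]$, $t_0=1$ and $v'(1)>0$. Put $k=v'(1)/(2c_0^{1/\alpha})$. Then*
$$r(\theta)=\begin{cases}\mathcal K_{\alpha,1}\,k^{-1}\,\theta^{1/\alpha-3/2},&0<\alpha<1/2,\\[3pt] \mathcal K_{\alpha,1}\sqrt{\dfrac{2\pi}{\alpha k}}\,\Big(\dfrac{1-\alpha}{\alpha}\,\theta\log\theta\Big)^{(1-\alpha)/(2\alpha)},&1/2\le\alpha<1.\end{cases}$$

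*(iii) Steep maximum. Assume that $M=\{t_0\}$, that $\gamma(t,t_0)=o(\sigma^2-v(t))$ as $t\to t_0$, and that $\theta^\kappa\int_Te^{-\theta(\sigma^2-v)}dt$ has a positive finite limit for some $\kappa\ge0$. Then $r(\theta)=1$.*

**Corollary 1.** *Let $I=\int_0^1e^{B_H(t)}dt$ and $\mathcal K=\mathcal K_{2H,1}$. Then*
$$\frac{P(I>b)}{\bar\Phi(u)}\sim\begin{cases}1,&1/2<H<1,\\ \sqrt2,&H=1/2,\\ \mathcal K\sqrt\pi\,H^{-1}2^{-1/(4H)}\big(\frac{1-2H}{2H}\,u\log u\big)^{(1-2H)/(4H)},&1/4\le H<1/2,\\ \mathcal K\,H^{-1}2^{-1/(2H)}\,u^{1/(2H)-3/2},&0<H<1/4.\end{cases}$$
*For $H<1/4$ we have $\bar\Phi(u)\sim e^{-1/(8H^2)}\bar\Phi(u_0)$, where $u_0$ is the large solution of $e^{-\mathcal F}(2/u_0)^{1/(2H)}e^{u_0}=b$.*

**Remark 1.** For $H\neq1/2$, Theorem 2 also allows any scale factor and any drift that is $C^1$ near $1$. It applies as well to the Riemann–Liouville process of [1], whose $\gamma$ differs from $c_0|s-t|^{2H}$ near $(1,1)$ by a smooth function of order $(s-t)^2$. The hypothesis on $\gamma$ in (iii) is modeled on Talagrand's condition for suprema [21].

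**Remark 2.** In general $u$ is the value of a deterministic variational problem and has no closed form. Formula (3.2) below determines it from $g$ to the accuracy needed. The borderline case $\sigma^2-v(t)\asymp|t-t_0|^\alpha$ is treated here only for Brownian motion, whose tail was already known.

The transition at $H=1/4$ has a simple informal explanation. Measure distances in units of $\ell$, the width of the peak. The variance pulls the peak toward the endpoint with a force $\epsilon\asymp\theta^{1-1/\alpha}$. At distance $a$, the endpoint cuts off part of the peak and pushes back with a force of about $e^{-a^\alpha}$. These forces balance at $a\asymp(\log\theta)^{1/\alpha}$. Energies are multiplied by $\theta$. If $\theta\epsilon$ stays bounded below, which means $\alpha\ge1/2$, the peak is held near the balance point. Otherwise it wanders over the much longer distance $1/(\theta\epsilon)$.

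### 3.1. Step 1

The first step passes from moments to the tail, in the spirit of Lifshits' work on suprema [13]. It uses none of (C1)–(C5).

**Theorem 3.** *Suppose that, for some $\kappa\ge0$ and $c_*\in R$,*
$$g(\theta)=\sigma^2\theta/2-\kappa\log\theta+c_*+o(1).\tag{3.1}$$
*Then, with $\theta=u/\sigma$, we have $P(I>b)\sim\mathcal R(\theta)\bar\Phi(u)$ and*
$$\log b=g(\theta)+\frac{\sigma^2\theta}2-\frac{\kappa^2}{2\sigma^2\theta}+o(1/\theta).\tag{3.2}$$

### 3.2. Step 2

**Theorem 4.** *Under (C1)–(C4), the expansion (3.1) holds with $\kappa=d/\alpha$, and as $\theta\to\infty$,*
$$EI^\theta\sim\mathcal K_{\alpha,d}\,\theta^{d/2+d/\alpha}\int\det A(a)\,e^{\theta g(\theta,a)}\,da .$$

### 3.3. Step 3

**Theorem 5.** *In each case of Theorem 2, (3.1) holds and $\mathcal R(\theta)\sim r(\theta)$.*

*Proof of Theorems 1 and 2.* Combine Theorem 3 with Theorem 4 and Theorem 5, respectively. ∎

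*Proof of Corollary 1.* Here $v(t)=t^{2H}$ and $\gamma(s,t)=\frac12|s-t|^{2H}$. For $H>1/2$, apply Theorem 2(iii). For $H<1/2$, apply Theorem 2(ii) with $\alpha=2H$ and $k=H2^{1/(2H)}$.

For $H=1/2$, Bougerol's identity [5] says that $\sinh B_t$ has the law of $Z(\int_0^te^{2B_s}ds)^{1/2}$, with $Z$ an independent standard normal variable. Taking $t=1/4$ gives
$$EI^\theta=\frac{E|2\sinh(Z/2)|^{2\theta}}{E|Z|^{2\theta}}\sim\sqrt2\,e^{\theta^2/2}\Big(\frac e{2\theta}\Big)^\theta .$$
The maximizer in (2.1) solves $-h''=\theta e^h/\int e^h$ with $h(0)=h'(1)=0$. Hence $h(t)=2\log[\cosh z/\cosh(z(1-t))]$, where $2z\tanh z=\theta$. This yields $\theta g(\theta)=\theta^2/2+\theta-\theta\log(2\theta)+o(1)$. So $\mathcal R\to\sqrt2$, and Theorem 3 applies.

Finally, let $H<1/4$. In the variable $x=(1-t)(\theta/2)^{1/\alpha}$,
$$\mathcal G_\theta(\nu)=\theta/2+\alpha^{-1}\log(2/\theta)-F(\nu)-\nu(U),\qquad0\le U(x)\le C\theta^{1-1/\alpha}x .$$
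We have $F(\nu)+\nu(U)\ge\mathcal F$. Restrict $\rho$ to $[-a_1,a_1]$ with $a_1=(\log\theta)^{2/\alpha}$, normalize it, and shift it by $a_1$. Since $\alpha<1/2$, this density has $F(\nu)+\nu(U)=\mathcal F+o(1/\theta)$. Thus (3.2) gives $u=u_0+1/(8H^2u_0)+o(1/u_0)$. ∎

## 4. Proof for Theorem 3

Let $\chi(x)$ be the $\Phi(x)$-quantile of $\log I$, so that $\log I$ has the law of $\chi(Z)$. By Proposition 1, $\chi$ is convex. For $x\ge0$ define another convex function,
$$\phi(x)=\sup_{\|h\|\le x}\log\int_Te^{m+h}=\sup_\nu\{x\sqrt{\operatorname{Var}\nu(f)}+\nu(m)-S(\nu)\}.$$
Then $\phi(u)=\log b$ and $\theta g(\theta)=\sup_{x\geq0}\{\theta\phi(x)-x^2/2\}$. Since $\log I\ge\nu(f)+\nu(m)-S(\nu)$ for every $\nu$, we have $\chi\ge\phi$.

We first show that $\chi$ and $\phi$ have the same expansion. Put $\theta=x/\sigma$. Markov's inequality and Lemma 3 give
$$\bar\Phi(x)\le\exp\{-\theta\chi(x)+\theta g(\theta)+o(\theta)\},$$
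so $\chi(x)\le g(\theta)+\sigma x/2+o(1)$. Next let $\mu$ maximize $\mathcal G_\theta$, and put $s^2=\operatorname{Var}\mu(f)$. Since $\mu(m)-S(\mu)\le C$, (3.1) gives $\sigma-s=O(\theta^{-1}\log\theta)$. Therefore
$$\phi(x)\ge g(\theta)+xs-\tfrac\theta2s^2=g(\theta)+\tfrac{\sigma x}2-\tfrac\theta2(\sigma-s)^2=g(\theta)+\tfrac{\sigma x}2-o(1).$$
Thus both functions equal $\sigma x-\kappa\log(x/\sigma)+c_*+o(1)$. Compare their one-sided derivatives with the chords over $[x,\lambda x]$ and $[x/\lambda,x]$, and let $\lambda\downarrow1$. By convexity,
$$\chi'(x),\ \phi'(x)=\sigma-(\kappa+o(1))/x.\tag{4.1}$$

Now take $\theta=u/\sigma$. By (4.1),
$$\theta\chi(u+s)-\tfrac12(u+s)^2=\theta\chi(u)-\tfrac12u^2-\tfrac12s^2-\kappa s/\sigma+o(1)$$
locally uniformly in $s$. For all $s\ge-u/2$, the same formula holds with $O(|s|)$ in place of the last two terms. The range $u+s<u/2$ contributes at most $e^{3u^2/8+O(u)}$ to $Ee^{\theta\chi(Z)}$, which is negligible. The same estimates hold for $\phi$. Integrating for $\chi$ and maximizing for $\phi$, we obtain
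$$\log EI^\theta=\theta\chi(u)-\frac{u^2}2+\frac{\kappa^2}{2\sigma^2}+o(1),\qquad\theta g(\theta)=\theta\phi(u)-\frac{u^2}2+\frac{\kappa^2}{2\sigma^2}+o(1).$$
The second formula is (3.2). Subtracting gives $\log\mathcal R(\theta)=\theta(\chi(u)-\phi(u))+o(1)$.

Define $\Delta$ by $\chi(u-\Delta)=\log b=\phi(u)$. Then $\Delta\to0$, and (4.1) gives $\theta(\chi(u)-\phi(u))=u\Delta+o(1)$. Hence
$$P(I>b)=\bar\Phi(u-\Delta)\sim e^{u\Delta}\bar\Phi(u)\sim\mathcal R(\theta)\bar\Phi(u).\qquad∎$$

## 5. Proof for Theorem 4

### Rescaling

Let $\theta=\theta_n\to\infty$. A sequence of centers $a=a_n$ is *near-optimal* if $g(\theta)-g(\theta,a)\to0$. In the coordinate $x=(t-a)/\ell$, put
$$T_n=(T-a)/\ell,\quad W_n(x,y)=\theta\gamma(a+\ell x,a+\ell y),\quad U_n(x)=\big[\tfrac\theta2(\sigma^2-v)-m\big](a+\ell x).$$
Let $\mathcal C=\{\nu:|\nu(\psi)|_\infty\le\frac12\}$. Then, with $\nu$ ranging over densities on $T_n$,
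$$g(\theta,a)=\frac{\sigma^2\theta}2+d\log\ell-\min_{\nu\in\mathcal C}\Big\{S(\nu)+\tfrac12W_n[\nu]+\nu(U_n)+\tfrac12|\nu(\psi)|^2\Big\}.\tag{5.1}$$
A minimizer $\mu_n$ exists by weak compactness. Put $\lambda_n=\mu_n(\psi)$. If $|\lambda_n|_\infty<\frac12$, the first variation gives
$$\log\mu_n=-W_n\mu_n-U_n-\lambda_n\cdot\psi+c_n\quad\text{on }T_n.\tag{5.2}$$

For a positive definite matrix $A$, let $W_A(x,y)=|A(x-y)|^\alpha$ and $\rho_A(x)=\det A\,\rho(Ax)$. This density minimizes $S+\frac12W_A[\cdot]$, with value $\mathcal F+\log\det A$. The function $c_A=\log\rho_A+W_A\rho_A$ is constant. We call any sequence $(T_n,W_n,\mu_n)$ *regular* with limit $A$ if it has two properties.

- **(R1)** $W_n$ is half the increment variance of a continuous centered Gaussian field on the compact set $T_n$. It satisfies $W_n\asymp|x-y|^\alpha$ uniformly, and $W_n-W_A\to0$ uniformly on bounded parts of $T_n^2$.
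- **(R2)** $\mu_n$ is a density on $T_n$, $\mu_n\to\rho_A$ weakly, and $\log\mu_n+W_n\mu_n\le c_A+\delta_n(1+|x|^\alpha)$ with $\delta_n\to0$.

For a regular sequence, let $X_n$ be the field in (R1) minus its $\mu_n$-average. Let $\Gamma_n$ be its covariance operator on $L^2(\mu_n)$. Put $\bar\psi=\psi-\mu_n(\psi)$ and
$$\Pi_n=\sum_j\bar\psi_j\otimes\bar\psi_j,\qquad L_n=(1+\Pi_n)^{-1/2}\Gamma_n(1+\Pi_n)^{-1/2},$$
$$Q_n(\nu)=\operatorname{Var}\nu(X_n)=-W_n[\nu-\mu_n],\qquad\mathcal D_n(\nu)=D(\nu|\mu_n)+\tfrac12|\nu(\bar\psi)|^2.$$
Let $\Gamma_A,\Pi,L$ be the same operators for $(W_A,\rho_A)$. Let $\mathsf B=\rho_A(\nabla\psi)$, a positive diagonal matrix.

### Integration over the center

The expansion (3.1) is part of Lemma 5. For $\varphi\in C(T)$ define
$$\Lambda_a(\varphi)=\sup\big\{\nu(m+\varphi)-S(\nu)-\tfrac12|\nu(\psi_a)|^2:|\nu(\psi_a)|_\infty\le\tfrac12\big\},$$
$$N(\varphi)=\Big(\int_Te^{m+\varphi}\Big)^{-\theta}\int e^{\theta\Lambda_a(\varphi)}da .$$
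By the definition of $N$,
$$EI^\theta=\int E\big[e^{\theta\Lambda_a(f)}/N(f)\big]\,da.\tag{5.3}$$
We claim that along every near-optimal sequence,
$$E\big[e^{\theta\Lambda_a(f)}/N(f)\big]\sim\mathcal K_{\alpha,d}\,\theta^{d/2}\ell^{-d}\det A(a)\,e^{\theta g(\theta,a)}.\tag{5.4}$$
By Lemma 5 we may pass to a subsequence on which $a\to t_0\in M$, (5.2) holds, and $(T_n,W_n,\mu_n)$ is regular with limit $A=A(t_0)$. Here $X_n=\sqrt\theta\,(f-\mu_n(f))$ in the rescaled coordinate.

Apply the Cameron–Martin formula with the shift $h=\theta\operatorname{Cov}(f(\cdot),\mu_n(f))$. By (5.2), $m+h$ equals $\log\mu_n+\lambda_n\cdot\psi$ up to a constant. Substituting in $\Lambda_a$ gives
$$\theta\Lambda_a(f+h)-\theta\mu_n(f)-\tfrac{\theta^2}2\operatorname{Var}\mu_n(f)=\theta g(\theta,a)+\Xi_n,$$
where
$$\Xi_n=\theta\sup_{\nu\in\mathcal C}\{\theta^{-1/2}\nu(X_n)-\mathcal D_n(\nu)\}.$$
Consequently,
$$E\big[e^{\theta\Lambda_a(f)}/N(f)\big]=e^{\theta g(\theta,a)}E\big[e^{\Xi_n}/N(f+h)\big].\tag{5.5}$$

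We have $\operatorname{Var}X_n(x)\le C(1+|x|^\alpha)$. By Lemma 6(a), $E\mu_n(e^{\delta|X_n|})\le C$ for small $\delta$. Lemma 6(b) then gives
$$\Xi_n=\tfrac12\langle X_n,(1+\Pi_n)^{-1}X_n\rangle+o_p(1).$$
Since $L_n\to L$ in trace norm, $\Xi_n$ converges in law to $\frac12\sum_j l_jZ_j^2$. Here the $l_j$ are the eigenvalues of $L$, and the $Z_j$ are independent standard normal variables. Lemmas 6(c) and 7 show that $Ee^{q\Xi_n}$ is bounded for some $q>1$.

The density proportional to $e^{m+f+h}$ is proportional to $\mu_n\exp(\lambda_n\cdot\psi+\theta^{-1/2}X_n)$. It therefore converges to $\rho_A$ in probability. By Lemma 8, $\ell^d\theta^{-d/2}/N(f+h)$ is bounded and converges in probability to a constant. By uniform integrability, the expectation on the right of (5.5) is asymptotic to
$$\ell^{-d}(\theta/2\pi)^{d/2}\det\mathsf B\,\big[\det(1+\Pi)\det(1-L)\big]^{-1/2}.$$
The determinant identity in Lemma 6(a) turns this into (5.4).

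It remains to discard the other centers. The functional $\Lambda_a$ is $1$-Lipschitz, and $\sup_h\{\theta\Lambda_a(h)-\frac12\|h\|^2\}=\theta g(\theta,a)$. By Lemmas 3 and 8, the integrand of (5.3) is at most $e^{\theta g(\theta,a)+o(\theta)}$, uniformly in $a$. So if $\delta_\theta\to0$ slowly enough, the centers with $g(\theta,a)<g(\theta)-\delta_\theta$ contribute $o(\theta^{-K}e^{\theta g(\theta)})$ to both sides of the theorem, for every $K$.

On the remaining centers, (5.4) holds uniformly. Their contribution is at least $ce^{\theta g(\theta)}$. Indeed, if $a_*$ is an optimal center, then $g(\theta,a)\ge g(\theta)-|a-a_*|^2/(2\ell^2)$ for $|a-a_*|\le\ell/2$. ∎

## 6. Proof for Theorem 5

By Lemma 4, we may replace $T$ by its intersection with any small cube centered at $t_0$.

### The steep maximum

Fix a small $\delta$ and shrink $T$ so that $\gamma(t,t_0)\le\delta(\sigma^2-v(t))$. The constants below do not depend on $\delta$ once $\theta$ is large. Put
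$$U=\tfrac\theta2(\sigma^2-v),\qquad W=\theta\gamma,\qquad z_\theta=\int_Te^{m-U},\qquad\nu_0=e^{m-U}/z_\theta .$$
Then $\theta^\kappa z_\theta$ has a positive limit, $\nu_0(e^{U/2})\le C$, and $W(s,t)\le4\delta(U(s)+U(t))$. Moreover,
$$g(\theta)=\sigma^2\theta/2+\log z_\theta-\min_\nu\{D(\nu|\nu_0)+\tfrac12W[\nu]\}.$$
Testing with $\nu_0$ shows that the minimum lies in $[0,C\delta]$. Since $\delta$ is arbitrary, (3.1) follows.

The minimizer satisfies $\mu\propto\nu_0e^{-W\mu}$ and $\mu(U)\le2D(\mu|\nu_0)+C\le C$. Hence $0\le W\mu\le C\delta(1+U)$, and Jensen's inequality gives $\mu\le C\nu_0$. In particular $\mu(e^{U/2})\le C$.

The field $X=\sqrt\theta(f-\mu(f))$ has $\operatorname{Var}X\le2W\mu\le C\delta(1+U)$. By Proposition 3,
$$\operatorname{Var}\nu(X)\le\Big(\int\sqrt{\operatorname{Var}X}\,|\nu-\mu|\Big)^2\le C\delta D(\nu|\mu)\le D(\nu|\mu).$$
The Cameron–Martin shift used in (5.5), now without $\psi$, gives $\mathcal R=Ee^\Xi$ with $\Xi=\theta\sup_\nu\{\theta^{-1/2}\nu(X)-D(\nu|\mu)\}$. Lemma 7 with $\beta=2$ and $q=1$ yields
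$$0\le\log\mathcal R\le\tfrac\theta2\log\mu(e^{2\operatorname{Var}X/\theta})\le C\delta .$$
Thus $\mathcal R\to1$.

### The force on the peak

Consider cases (i) and (ii). A dilation of $T$ multiplies $I$ by a constant and leaves $\mathcal R$ unchanged, so we may take $c_0=1$. After a translation, and a reflection in case (ii), we have $t_0=0$. The set $T$ is a small cube centered at $0$ in case (i), and a small interval with left endpoint $0$ in case (ii). Conditions (C1)–(C4) now hold, with $A$ the identity.

From here on we measure centers in units of $\ell$. Put $\mathcal V(a)=g(\theta)-g(\theta,\ell a)$, and let $a_*$ be a zero of $\mathcal V$. Theorem 4 gives (3.1) and
$$\mathcal R(\theta)\sim\mathcal K_{\alpha,d}\,\theta^{d/2}\int e^{-\theta\mathcal V(a)}da.\tag{6.1}$$
Write $T_a,W_a,U_a,\mu_a,\lambda_a$ for the objects in (5.1) and (5.2) at the center $\ell a$.

In case (i), a sequence of centers is near-optimal exactly when $\theta\ell^2|a|^2\to0$. In case (ii), put $\epsilon=k\theta\ell$, which tends to $0$. A sequence is then near-optimal exactly when $a\to\infty$ and $\epsilon a\to0$. Necessity follows from Lemma 5, and sufficiency follows by testing (5.1) with truncations of $\rho$.

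We can therefore choose a convex set $\mathcal A_\theta\supset\{\mathcal V\le\theta^{-1/2}\}$ in which every sequence is near-optimal. In case (i) we take a ball centered at $0$, of radius at least $2|a_*|+\theta^{-5/8}/\ell$. In case (ii) we take an interval containing $[\log\log\theta,\,1/(\epsilon\log\theta)]$. The complement of $\mathcal A_\theta$ is negligible in (6.1). By Lemmas 5 and 6, $\mu_a\le Ce^{-c|x|^\alpha}$ and $\mu_a\to\rho$ in $L^1$, uniformly on $\mathcal A_\theta$.

The density $\mu_a$, kept fixed in the original coordinate, is admissible in (2.2) for nearby centers. It gives a smooth upper bound for $\mathcal V$ that touches at $a$, with gradient
$$\mathcal V'(a):=-\mu_a(\nabla\psi)\lambda_a .$$
Hence $\mathcal V$ is Lipschitz on $\mathcal A_\theta$, it is the integral of $\mathcal V'$ along segments, and $\mathcal V'(a_*)=0$. Differentiate (5.2), multiply by $\mu_a$ and integrate. With $\mathbf n$ the outer normal, this gives
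$$\mathcal V'(a)=\mu_a(\nabla U_a)+\tfrac12\iint(\nabla_x+\nabla_y)W_a\,\mu_a\mu_a+\int_{\partial T_a}\mu_a\,\mathbf n .\tag{6.2}$$
By (C5), the middle term is $\ell(\frac12wW[\rho]+o(1))$. The faces of $T$ that do not contain $0$ contribute $O(e^{-c\theta})$.

### The interior maximum

Here (6.2) reads
$$\mathcal V'(a)=-\tfrac{\theta\ell}2\int\nabla v(\ell(a+x))\mu_a(x)dx+\ell(w'+o(1)),$$
with a constant vector $w'$. Subtract the same identity at $a_*$. By Lemma 9, replacing $\mu_{a_*}$ by $\mu_a$ causes an error $O(\theta\ell^2\eta)$. Here $\eta=o(|a-a_*|)+O(e^{-c\theta})$, because $\alpha<2$. Therefore
$$\mathcal V'(a)=\tfrac{\theta\ell^2}2(\Sigma+o(1))(a-a_*)+o(\ell).$$
With $z=\theta\ell(a-a_*)$, we obtain $\theta\mathcal V=\frac14z^\top\Sigma z+o(1+|z|^2)$, uniformly on $\mathcal A_\theta$. The integral in (6.1) is thus asymptotic to $(\theta\ell)^{-d}(4\pi)^{d/2}(\det\Sigma)^{-1/2}$. Undoing the dilation produces the factor $c_0^{d/\alpha}$. This proves case (i).

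### The endpoint maximum

Let $p(a)=\mu_a(-a)$ be the density at the endpoint. We have
$$U_a'(x)=\epsilon+O\big(\ell+\theta\ell^2(a+|x|)\big).$$
Also $\ell=O(\epsilon/\theta)$, and $\ell a=o(1/\theta)$ on $\mathcal A_\theta$. So (6.2) and (5.2) give, uniformly on $\mathcal A_\theta$,
$$\mathcal V'(a)=\epsilon(1+O(1/\theta))-p(a),\qquad\log p(a)=-W_a\mu_a(-a)+O(1)=-(1+o(1))a^\alpha .\tag{6.3}$$
Since $\mathcal V'(a_*)=0$, it follows that
$$p(a_*)=\epsilon(1+O(1/\theta)),\qquad a_*^\alpha\sim\log\frac1\epsilon\sim\frac{1-\alpha}\alpha\log\theta.\tag{6.4}$$

*Suppose that $\alpha<1/2$.* Put $a_1=(\log\theta)^{2/\alpha}$, so that $\theta\epsilon a_1\to0$. By (6.3), $\mathcal V'\le2\epsilon$ on $\mathcal A_\theta$, and hence $\theta\mathcal V(a_1)\to0$. For $a\ge a_1$ we have $\mathcal V'=(1+o(1))\epsilon$. Therefore
$$\int e^{-\theta\mathcal V}da=O(a_1)+\frac{1+o(1)}{\theta\epsilon}\sim\frac1{\theta\epsilon}.$$
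With (6.1), this is the first formula in (ii).

*Suppose that $1/2\le\alpha<1$.* We need the local variation of $p$. Let $a_*/2\le a<a'\le2a_*$. For $y\in[a,a']$, (C5) and the tail bound on $\mu_{a'}$ give
$$(W_{a'}\mu_{a'})'(-y)=-(1+o(1))\alpha y^{\alpha-1}.$$
The other terms in the derivative of (5.2) are $O(\epsilon+e^{-2y})$. Hence
$$\log\mu_{a'}(-a')-\log\mu_{a'}(-a)=-(1+o(1))(a'^\alpha-a^\alpha).$$
In Lemma 9 we now have $\eta\le C\theta^{-c}(a'-a)+Ce^{-c\theta}$, by (6.4). That lemma gives $|\log\mu_{a'}(-a)-\log\mu_a(-a)|\le Ca_*^2\eta$. Consequently,
$$\log\frac{p(a')}{p(a)}=-(1+o(1))(a'^\alpha-a^\alpha)+O(e^{-c\theta}).\tag{6.5}$$

Put $s=\alpha a_*^{\alpha-1}(a-a_*)$ and $\Theta=\theta\epsilon/(\alpha a_*^{\alpha-1})$. Then $\Theta\to\infty$, also when $\alpha=1/2$, and $\Theta=o(\theta)$. By (6.3)–(6.5),
$$\mathcal V'(a)=\epsilon\,[(1+o(1))s+O(1/\theta)]\quad\text{as }s\to0,$$
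$$\operatorname{sgn}(s)\,\mathcal V'(a)\ge\epsilon\,[c\min(|s|,1)-C/\theta]\quad\text{on }\mathcal A_\theta .$$
Outside $[a_*/2,2a_*]$ the last bound follows from (6.3) and (6.4) alone.

With $s=z/\sqrt\Theta$, we get $\theta\mathcal V\to z^2/2$ and $\theta\mathcal V\ge c|z|-C$. Dominated convergence gives
$$\int e^{-\theta\mathcal V}da\sim\Big(\frac{2\pi a_*^{1-\alpha}}{\alpha\theta\epsilon}\Big)^{1/2}.$$
Together with (6.1) and (6.4), this is the second formula in (ii). ∎

## Appendix: Lemmas in Sections 2–6

**Lemma 1.** *If $W(x,y)\ge c|x-y|^\alpha$ and $\nu\in\mathcal C$, then $S(\nu)+\frac12W[\nu]\ge c'\nu(|x|^\alpha)-C$. The entropy $S$ is lower semicontinuous along weakly convergent sequences with bounded $\alpha$th moments.*

*Proof.* The constraint forces $\nu(x_j\le1)\ge1/7$ and $\nu(x_j\ge-1)\ge1/7$ for each $j$. Hence $W\nu(x)\ge c|x|^\alpha-C$. Now write $S(\nu)=D(\nu|\nu_0)-\nu(|x|^{\alpha/2})+\text{const}$, where $\nu_0\propto e^{-|x|^{\alpha/2}}$. Both claims follow. ∎

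The uniqueness in the next lemma follows from displacement convexity [19] when $\alpha\ge1$. For $d=1$ and $\alpha<1$, the Euler–Lagrange equation is the fractional Gelfand equation, for which uniqueness is proved in [11]. We also need nondegeneracy and give a full proof. The comparison of radial densities in volume coordinates adapts an idea of [6].

**Lemma 2.** *The functional $F$ has a minimizer $\rho$, unique up to translation, which can be taken radial. The function $\log\rho+W\rho$ is constant, $\rho\le Ce^{-c|x|^\alpha}$, and $J<\infty$. Moreover $\Gamma\le1$, and $\ker(1-\Gamma)$ is spanned by $e_j=-\partial_j\log\rho$, $j=1,\dots,d$.*

*Proof.* For $\alpha=2$, $\rho$ is the normal density with covariance half the identity and $\Gamma(x,y)=2x\cdot y$, so the claims are immediate. Let $\alpha<2$.

*Existence and symmetry.* Center a minimizing sequence and apply Lemma 1 to get a minimizer $\rho$. The first variation shows that $\log\rho+W\rho$ is constant. This gives the tail bound. It also shows that $\rho$ is positive and $C^1$, with $|\nabla\log\rho|\le C(1+|x|)$.

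We have $|x|^\alpha=c\int_0^\infty(1-e^{-s|x|^2})s^{-1-\alpha/2}ds$. The strict Riesz rearrangement inequality [12, Theorem 3.9] therefore shows that every minimizer is radial after a translation.

The identity
$$F(\nu)-F(\rho)=D(\nu|\rho)-\tfrac12\langle\nu/\rho,\Gamma(\nu/\rho)\rangle\tag{A.1}$$
gives $\Gamma\le1$. Differentiating the Euler–Lagrange equation gives $\Gamma e_j=e_j$.

*Nonradial directions.* Fix a unit vector $\omega$, and let $\bar y$ be the reflection of $y$ in $\omega^\perp$. On functions that are odd under this reflection, $\Gamma$ acts through the kernel $|x-\bar y|^\alpha-|x-y|^\alpha$, which is positive on a half-space. By the Perron–Frobenius theorem its top eigenvalue, $1$, is simple, with eigenfunction $\sum_j\omega_je_j$. An element of $\ker(1-\Gamma)$ orthogonal to all the $e_j$ is thus invariant under every such reflection. So it is radial.

*A convexity property.* Let $G(a,b)$ be the mean of $|x-y|^\alpha$ when $x$ and $y$ are uniform on the centered spheres enclosing volumes $a$ and $a+b$. We claim that $\log G$ is nondecreasing in each variable and convex in $(\log a,\log b)$. For $d=1$ this is clear, since $G$ is proportional to $b^\alpha+(2a+b)^\alpha$.

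Let $d\ge2$, let $r<r'$ be the two radii, and put $z=r/r'$. Write $G=r'^\alpha\Psi(z)$ and $y=z\Psi'/\Psi$. Then $y\ge0$, because $|x|^\alpha$ is subharmonic. Also $y<\alpha$, because $G$ has a positive derivative in $r'$. The Laplacians of $|x-x'|^\alpha$ in $x$ and in $x'$ agree. With a dot denoting $z\,d/dz$, this says
$$(1-z^2)\dot y=z^2(\alpha-y)(\alpha-y+d-2)-y(y+d-2).$$
Near $z=0$ we have $y\sim\alpha(\alpha+d-2)z^2/d$ and $\dot y>0$. At a zero of $\dot y$,
$$(1-z^2)\ddot y=2z^2(\alpha-y)(\alpha-y+d-2)>0 .$$
So $\dot y$ has no first zero, and $y$ is increasing.

By homogeneity, $\log G=\frac\alpha d\log b+\zeta(\log(a/b))$ for some function $\zeta$, and $a/b=z^d/(1-z^d)$. Differentiation gives
$$\zeta'=\tfrac1d\big[\alpha-(1-z^d)(\alpha-y)\big].$$
This is increasing and lies in $[0,\alpha/d]$, which proves the claim.

*Uniqueness.* For a positive continuous radial density $\nu$, let $V_\nu(p)$ be the volume of the centered ball of mass $p$. Put $G_\nu(p,q)=G(V_\nu(p),V_\nu(q)-V_\nu(p))$. Then
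$$F(\nu)=-\int_0^1\log V_\nu'+\iint_{p<q}G_\nu .$$
Define a radial density $\hat\nu$ by $V_{\hat\nu}'=(V_\nu'V_\rho')^{1/2}$. The Cauchy–Schwarz inequality and the claim give $G_{\hat\nu}\le(G_\nu G_\rho)^{1/2}$. Since $F(\hat\nu)\ge F(\rho)$,
$$F(\nu)-F(\rho)\ge\iint_{p<q}\big(\sqrt{G_\nu}-\sqrt{G_\rho}\big)^2.\tag{A.2}$$
If $\nu$ is also a minimizer, then $G_\nu=G_\rho$. Letting $p\to0$ gives $V_\nu=V_\rho$.

*Radial directions.* Let $\varphi=\Gamma\varphi$ be radial. Then $\varphi$ is continuous, $\rho(\varphi)=0$, and $|\varphi|\le C(1+|x|^{\alpha/2})$. For $\nu_s\propto e^{s\varphi}\rho$, (A.1) gives $F(\nu_s)-F(\rho)=O(|s|^3)$. By (A.2) and Fatou's lemma, $\partial_sG_{\nu_s}(p,q)=0$ at $s=0$. This holds for almost all $p<q$, and hence for all by continuity.

Let $r_s(p)$ be the radius of the ball of $\nu_s$-mass $p$. At $s=0$, $\partial_sr_s(p)\to0$ as $p\to0$. Letting $p\to0$ therefore gives $\partial_sr_s(q)=0$ at $s=0$, for every $q$. This means that $\varphi\rho$ integrates to zero over every centered ball. Thus $\varphi=0$. ∎

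**Lemma 3.** *Let $\Lambda$ be $1$-Lipschitz on $C(T)$, and put $G=\sup_h\{\theta\Lambda(h)-\frac12\|h\|^2\}$. Then $\log Ee^{\theta\Lambda(f)}\le G+o(\theta)$, uniformly in $\Lambda$.*

*Proof.* Let $f_j$ be the sum of the first $j$ terms of an orthonormal series for $f$, with coefficient vector $z$. Choose $j$ so that $E\|f-f_j\|_\infty\le\delta$. Apply Proposition 2 to $f-f_j$, given $z$. Using $\|h\|_\infty\le\sigma\|h\|$ and $G\ge\theta\Lambda(0)$, we obtain
$$\log E[e^{\theta\Lambda(f)}\mid z]\le\theta\delta+G+\min\big\{\tfrac12|z|^2,\ \theta\sigma|z|+\tfrac12\theta^2\sigma^2\big\}.$$
Use the first bound for $|z|\le4\sigma\theta$ and the second elsewhere. Then $Ee^{\theta\Lambda(f)}\le C_\delta\theta^je^{G+\theta\delta}$. Let $\delta\to0$. ∎

**Lemma 4.** *Suppose that $M=\{t_0\}$ and that every neighborhood of $t_0$ meets $T$ in positive measure. Intersecting $T$ with a closed cube centered at $t_0$ changes $\theta g(\theta)$ and $\log EI^\theta$ by $o(1)$.*

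*Proof.* Both $e^{g(\theta)}$ and $(EI^\theta)^{1/\theta}$ are monotone and subadditive in the domain, by (2.1) and Minkowski's inequality. For the part outside the cube, both are at most $\int e^{m+\theta v/2}\le e^{\theta(\sigma^2/2-c)}$. For the part inside, both are at least $e^{\theta(\sigma^2/2-o(1))}$. Finally, $(1+e^{-c\theta})^\theta\to1$. ∎

**Lemma 5.** *Assume (C1)–(C4). Then (3.1) holds with $\kappa=d/\alpha$ and $c_*=\max_M(m-\log\det A)-\mathcal F$. Every near-optimal sequence has a subsequence along which:*

- *$a_n\to t_0\in M$, $\lambda_n\to0$ and $c_n=O(1)$;*
- *$\theta\mu_n\big(\sigma^2-v(a_n+\ell\,\cdot)\big)\to0$;*
- *$(T_n,W_n,\mu_n)$ is regular with limit $A(t_0)$.*

*Proof.* Let $t_1\in M$ attain the maximum in $c_*$. By (C1), for each $r$ the set $T$ contains a ball of radius $r\ell$ within distance $Cr\ell$ of $t_1$. Place on it the normalized restriction of $\rho_{A(t_1)}$ to $B(0,r)$. Use (C3) and (C4), and let $\theta\to\infty$ and then $r\to\infty$. This proves the lower bound in (3.1).

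Along a near-optimal sequence, the minimum in (5.1) is therefore at most $-c_*+o(1)$. By Lemma 1, $\mu_n(|x|^\alpha)$ and $\mu_n(U_n)$ are bounded. Pass to a subsequence with $a_n\to t_0$ and $\mu_n\to\mu$ weakly. The bound on $\mu_n(U_n)$ forces $t_0\in M$, so (R1) holds with $A=A(t_0)$.

The four terms in (5.1) have lower limits at least
$$S(\mu),\qquad\tfrac12W_A[\mu],\qquad-m(t_0),\qquad\tfrac12|\mu(\psi)|^2 .$$
The sum of these is at least $\mathcal F+\log\det A-m(t_0)\ge-c_*$. So equality holds throughout, and each term converges. Applied to optimal centers, this proves (3.1). In general it shows that $\mu$ is a minimizer with $\mu(\psi)=0$, so $\mu=\rho_A$ by Lemma 2. It also gives the stated limit for $\theta(\sigma^2-v)$.

In particular $\lambda_n\to0$, and (5.2) holds. Integrating (5.2) against $\mu_n$ gives $c_n\to c_A-m(t_0)$. Therefore
$$\log\mu_n+W_n\mu_n\le c_A+m(a_n+\ell x)-m(t_0)+o(1).$$
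Since $m$ is bounded and continuous, (R2) follows. ∎

**Lemma 6.** *For a regular sequence, the following hold for large $n$.*

*(a) $\mu_n\le Ce^{-c|x|^\alpha}$ and $\mu_n\to\rho_A$ in $L^1$. Identify $L^2(\mu_n)$ with a subspace of $L^2(R^d)$ through multiplication by $\sqrt{\mu_n}$. Then $L_n\to L$ in trace norm, $\|L\|<1$, and*
$$\det(1+\Pi)\det(1-L)={\det}'(1-\Gamma)\,\frac{(\det\mathsf B)^2}{J^d(\det A)^2}.$$

*(b) If $\mu_n(\varphi)=0$ and $\mu_n(e^{\delta|\varphi|})\le K$, then, as $\varepsilon\to0$,*
$$\sup_{\nu\in\mathcal C}\{\varepsilon\nu(\varphi)-\mathcal D_n(\nu)\}=\tfrac{\varepsilon^2}2\langle\varphi,(1+\Pi_n)^{-1}\varphi\rangle+O_{\delta,K}(\varepsilon^3).$$

*(c) There is $\beta>1$ such that $\mathcal D_n(\nu)\ge\frac\beta2Q_n(\nu)$ for all $\nu\in\mathcal C$ on $T_n$.*

*Proof.* (a) Tightness gives $W_n\mu_n\ge c|x|^\alpha-C$, and (R2) then gives the tail bound. Hence $W_n\mu_n\to W_A\rho_A$ locally uniformly. By (R2) again, $\limsup\mu_n\le\rho_A$ pointwise, and $L^1$ convergence follows.

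The kernels $\Gamma_n$ converge locally uniformly and satisfy
$$|\Gamma_n(x,y)|\le C(1+|x|^{\alpha/2})(1+|y|^{\alpha/2}).\tag{A.3}$$
So these nonnegative operators converge in Hilbert–Schmidt norm, and their traces converge. This implies convergence in trace norm. The operators $\Pi_n$ converge as well.

The operator $\Gamma_A$ is unitarily equivalent to $\Gamma$. The kernel of $1-\Gamma_A$ is spanned by $e_j=-\partial_j\log\rho_A$. These functions have Gram matrix $JA^2$, and $\langle e_i,\psi_j\rangle=\mathsf B_{ij}$. Thus $1-\Gamma_A+\Pi$ is strictly positive, and compactness gives $\|L\|<1$.

The product in the statement equals $\det(1-\Gamma_A+\Pi)$. Let $\Pi_0$ be the projection onto $\ker(1-\Gamma_A)$. Add $\varepsilon\Pi_0$, apply the determinant formula for a perturbation of rank $d$, and let $\varepsilon\to0$. The result is $\det'(1-\Gamma)\det(\langle\psi_i,\Pi_0\psi_j\rangle)$, which is the stated value.

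(b) For $z\in R^d$, the Gibbs formula and the inequality $|\nu(\bar\psi)+\varepsilon z|^2\ge0$ give
$$\varepsilon\nu(\varphi)-\mathcal D_n(\nu)\le\log\mu_n\big(e^{\varepsilon(\varphi+z\cdot\bar\psi)}\big)+\tfrac12\varepsilon^2|z|^2.\tag{A.4}$$
Choose $z=-\langle\bar\psi,(1+\Pi_n)^{-1}\varphi\rangle$, so that $\varphi+z\cdot\bar\psi=(1+\Pi_n)^{-1}\varphi$. Taylor expansion gives the upper bound. The density $\nu\propto e^{\varepsilon(\varphi+z\cdot\bar\psi)}\mu_n$ belongs to $\mathcal C$. For it, the gap in (A.4) is $\frac12|\nu(\bar\psi)+\varepsilon z|^2=O(\varepsilon^4)$.

(c) Otherwise, along a subsequence, there are $\nu_n\in\mathcal C$ and $\beta_n\downarrow1$ with $\mathcal D_n(\nu_n)<\frac{\beta_n}2Q_n(\nu_n)$. We use the identity
$$D(\nu|\mu_n)-\tfrac12Q_n(\nu)=S(\nu)+\tfrac12W_n[\nu]-\nu(\log\mu_n+W_n\mu_n)+\tfrac12W_n[\mu_n].$$
Combine it with (R2), Lemma 1 and the bound $Q_n(\nu)\le C(1+\nu(|x|^\alpha))$. It follows that $\nu_n(|x|^\alpha)$ is bounded. It also follows that every weak limit $\nu$ satisfies
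$$S(\nu)+\tfrac12W_A[\nu]+\tfrac12|\nu(\psi)|^2\le c_A-\tfrac12W_A[\rho_A]=\mathcal F+\log\det A .$$
So $\nu=\rho_A$. By (A.3) and the moment bound, $\varepsilon_n^2:=Q_n(\nu_n)\to\iint\Gamma_A\rho_A\rho_A=0$.

Put $\varphi_n(x)=\operatorname{Cov}(X_n(x),\nu_n(X_n))/\varepsilon_n$. Then $\mu_n(\varphi_n)=0$, $\nu_n(\varphi_n)=\varepsilon_n$ and $|\varphi_n|\le C(1+|x|^{\alpha/2})$. Let $\varphi_n^*=(1+\Pi_n)^{-1}\varphi_n$ and $\tau_n=\langle\varphi_n,\varphi_n^*\rangle$. By the Cauchy–Schwarz inequality,
$$\tau_n^2\le\langle\varphi_n^*,\Gamma_n\varphi_n^*\rangle\le\|L_n\|\tau_n .$$
Part (b) now gives $\mathcal D_n(\nu_n)\ge\varepsilon_n^2\,(1-\frac12\|L\|-o(1))$. Since $\|L\|<1$, this contradicts the choice of $\nu_n$. ∎

**Lemma 7.** *Let $X$ be a continuous centered Gaussian field on a compact set, with $\mu(X)=0$. Suppose that*
$$\mathcal D(\nu)\ge\max\{D(\nu|\mu),\tfrac\beta2\operatorname{Var}\nu(X)\}$$
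*on some family of densities. Let $\Xi=\theta\sup_\nu\{\theta^{-1/2}\nu(X)-\mathcal D(\nu)\}$, the supremum being over that family. For $0<q<\beta$ and $\zeta=1-q/\beta$,*
$$\log Ee^{q\Xi}\le q\zeta\theta\log\mu\big(e^{\operatorname{Var}X/(2\zeta^2\theta)}\big).$$

*Proof.* Apply Proposition 2 and maximize over $h$ first. This gives
$$\log Ee^{q\Xi}\le q\theta\,E\sup_\nu\big\{\theta^{-1/2}\nu(X)+\tfrac q2\operatorname{Var}\nu(X)-\mathcal D(\nu)\big\}\le q\theta\,E\sup_\nu\big\{\theta^{-1/2}\nu(X)-\zeta D(\nu|\mu)\big\}.$$
The last supremum is at most $\zeta\log\mu(e^{X/(\zeta\sqrt\theta)})$. Jensen's inequality finishes the proof. ∎

**Lemma 8.** *For $\theta\ge1$ and all $\varphi$, $N(\varphi)\ge c\ell^d\theta^{-d/2}$. Suppose that the densities $\nu_n\propto e^{m+\varphi_n}$, in the coordinate $(t-a_n)/\ell$, converge weakly to $\rho_A$. Then*
$$N(\varphi_n)\sim\ell^d(2\pi/\theta)^{d/2}\det(1+\Pi)^{1/2}/\det\mathsf B .$$

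*Proof.* In the rescaled coordinate, $N=\ell^d\int e^{-\theta\mathcal E(y)}dy$, where
$$\mathcal E(y)=\inf\big\{D(\nu|\nu_n)+\tfrac12|\nu(\psi(\cdot-y))|^2:\ |\nu(\psi(\cdot-y))|_\infty\le\tfrac12\big\}.$$
Put $\omega(y)=\nu_n(\psi(\cdot-y))$, and let $y_n$ be its zero. Taking $\nu=\nu_n$ gives $\mathcal E(y)\le\frac12|y-y_n|^2$ for $|y-y_n|\le\frac12$. This proves the first claim.

As in (A.4), $\mathcal E(y)\ge-\log\nu_n(e^{z\cdot\psi(\cdot-y)})-\frac12|z|^2$ for every $z$. Since $\psi$ is bounded, this gives $\mathcal E\ge c|\omega|^2$. Let $V$ be the covariance matrix of $\psi(\cdot-y)$ under $\nu_n$. The choice $z=-(1+V)^{-1}\omega$, and the corresponding tilted density, give
$$\mathcal E=\tfrac12\omega^\top(1+V)^{-1}\omega+O(|\omega|^3)$$
for small $\omega$.

Now $y_n\to0$. As $y\to0$ and $n\to\infty$, we have $\nabla\omega\to-\mathsf B$ and $\det(1+V)\to\det(1+\Pi)$. Each $\omega_j$ is a monotone function of $y_j$ alone, so $|\omega(y)|\ge c\min(|y-y_n|,1)$. Finally, $\mathcal E$ is finite only on a set of volume $O(\ell^{-d})$. The Laplace approximation follows by dominated convergence. ∎

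**Lemma 9.** *In cases (i) and (ii) of Section 6, let $a,a'\in\mathcal A_\theta$ and $T'=T_a\cap T_{a'}$. Put $\omega(x)=(1+|x|)^2$ and*
$$\eta=(\ell+\theta\ell^2)|a-a'|+\int_{R^d\setminus T'}\omega\,(\mu_a+\mu_{a'}).$$
*If $\eta\to0$, then $\int_{T'}\omega|\mu_{a'}-\mu_a|\le C\eta$, and $|\log(\mu_{a'}/\mu_a)|\le C\eta\,\omega$ on $T'$.*

*Proof.* Let $\mu$ and $\mu'$ be $\mu_a$ and $\mu_{a'}$ conditioned on $T'$, and put $\xi=\mu'-\mu$. By (C5), on $T'$,
$$|W_{a'}-W_a|\le C\ell|a-a'||x-y|^\alpha,\qquad U_{a'}-U_a=\text{const}+O(\eta\,\omega).$$
It follows that $W_a\mu-W_a\mu_a$ and $W_a\mu'-W_{a'}\mu_{a'}$ are $O(\eta(1+|x|^\alpha))$. So both $(T',W_a,\mu)$ and $(T',W_a,\mu')$ are regular. Subtracting the two equations (5.2) gives
$$\log(\mu'/\mu)=-W_a\xi-\xi(\psi)\cdot\psi+K+O(\eta\,\omega),\tag{A.5}$$
with a constant $K$.

Put $\mathcal S=D(\mu'|\mu)+D(\mu|\mu')+|\xi(\psi)|^2$. Integrating (A.5) against $\xi$ gives
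$$\mathcal S\le-W_a[\xi]+C\eta\int\omega|\xi| .$$
Lemma 6(c), applied at $\mu$ and at $\mu'$, gives $-W_a[\xi]\le\mathcal S/\beta$. By the Cauchy–Schwarz inequality and the tail bounds,
$$\int\omega|\xi|\le C\big\|\sqrt{\mu'}-\sqrt\mu\big\|_{L^2}\le C\sqrt{\mathcal S}.$$
Hence $\sqrt{\mathcal S}\le C\eta$, which proves the first claim.

Now (A.5) reads $\log(\mu'/\mu)=K+O(\eta\,\omega)$. The left side has a nonpositive mean under $\mu$ and a nonnegative mean under $\mu'$. So $K=O(\eta)$, which proves the second claim. ∎
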